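\documentclass[prd,preprint,tightenlines,floatfix,nofootinbib,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Elastic double diffractive production \\
of axial-vector $\chi_c(1^{++})$ mesons \\
and a transverse momentum sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study exclusive double diffractive $\chi_c(1^+)$ production in the
$k_t$-factorisation approach, where off-shell gluons evade the
Landau-Yang theorem. We show that the amplitude obeys a momentum sum
rule. For a meson of mass $M$ and zero transverse momentum it equals
$\sqrt{2/3}\,\kappa\,p/M$ times the $\chi_c(0^+)$ amplitude. This holds
at any momentum transfer $p$ and for any unintegrated gluon distribution
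(UGDF) symmetric in the two gluons. For a point-like vertex $\kappa=1$
exactly, and at finite mass we give an exact formula for $\kappa$ with
optimal bounds. The point-like result extends to any number of exchanged
gluons, where the $\chi_c(1^+)$ amplitude becomes proportional to the
elastic one. We derive the near-forward amplitude for any rapidity and
any smooth UGDF. For symmetric positive UGDFs it bounds the bare
$1^+/0^+$ ratio at $y=0$ by $\langle p_t^2\rangle/3M^2$. For two BFKL
pomerons the point-like vertex is found in closed form for general
kinematics.
\end{abstract}

\maketitle

\section{Introduction}

Central exclusive production of heavy quarkonia is of interest for two
reasons.

Firstly, it tests on a measurable system the QCD mechanism developed for
the Higgs boson by the Durham group \cite{KMR,KKMR}. Two active gluons
fuse into the central system, and a third gluon screens their colour.

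Secondly, all three $\chi_c$ states contribute to the $J/\psi+\gamma$
signal, with very different branching fractions. Their relative rates
are therefore needed to interpret the data.

The axial-vector state is special, since the Landau-Yang theorem
\cite{LY} forbids its coupling to two real gluons. Pasechnik, Szczurek
and Teryaev (PST) \cite{PST09} derived its production amplitude with
off-shell gluons. They found numerically that the cross section changes
by almost three orders of magnitude between models of the unintegrated
gluon distribution function (UGDF), while its ratio to the $\chi_c(0^+)$
cross section changes only by a factor of a few.

Later work has treated this ratio by estimates or by numerical
integration. Regge theory gives the tensor structure of the amplitude but
not its size \cite{KKMR}. Harland-Lang, Khoze, Ryskin and Stirling (HKRS)
\cite{HKRS09} gave the rough estimate
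$\sigma(1^+)/\sigma(0^+)\sim\langle p_t^2\rangle/M^2$ and implemented the
process in the SuperChic generator, see also \cite{HKRS10,SC2}.
Ref.~\cite{PST10} found a smaller ratio and attributed the difference to
the gluon virtualities in the vertex. Closest to the present paper is
Appendix A.2 of Ref.~\cite{HKRS10}. There a shift of the loop momentum is
used, for a flat UGDF with a cutoff and at small proton momenta, to show
that the amplitude behaves as $\bp_1-\bp_2$. To our knowledge, no exact
relation between the two amplitudes has been given.

In the present paper we derive such a relation. When the meson has no
transverse momentum, the $1^+$ vertex is the $0^+$ vertex multiplied by
the momentum of the active gluon. The momenta of the exchanged gluons add
up to the momentum transfer, and this fixes the ratio of the amplitudes.
The result, Eq.~(\ref{exact}), needs no expansion in the momentum
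transfer or in the gluon virtualities. We then extend it to multi-gluon
exchange, Eq.~(\ref{elastic}). Mesons with nonzero transverse momentum
are treated near the forward direction for general UGDFs,
Eq.~(\ref{near}), and in general kinematics for BFKL pomerons,
Eq.~(\ref{bfkl}). As in Refs.~\cite{PST09,HKRS09}, we work within the
$k_t$-factorisation formula with the leading-order non-relativistic
vertices.

\section{Formalism}

\subsection{General $\chi_{cJ}$ production amplitude}

Bold letters denote Euclidean transverse vectors. The outgoing protons
have momenta $\bp_{1,2}$, with $t_i=-\bp_i^2$, and the screening gluon
has momentum $\bq_0$. The active gluons and the meson carry
\begin{equation}
\bq_1=-\bq_0-\bp_1,\qquad \bq_2=\bq_0-\bp_2,\qquad
\bP=\bq_1+\bq_2=-\bp_1-\bp_2 .
\end{equation}
We also use $\bp=(\bp_1-\bp_2)/2$. The bare amplitude is
\cite{KKMR,PST09,HKRS09}
\begin{equation}
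\cM_J={\cal N}\int d^2q_0\,V_J(\bq_1,\bq_2)\,
\frac{f_1(\bq_0^2,\bq_1^2,t_1)\,f_2(\bq_0^2,\bq_2^2,t_2)}
{\bq_0^2\,\bq_1^2\,\bq_2^2}\,,
\label{ampl}
\end{equation}
where $f_{1,2}$ are the off-diagonal UGDFs, with their momentum fractions
and hard scale suppressed. The constant ${\cal N}$ is common to both
mesons, and so are the mass $M$ and the radial wave function at this
order.

Up to constant phases, the vertices are
\begin{eqnarray}
V_0&=&-G\,D\left[\bq_1\cdot\bq_2+
\frac{(\bq_1\cdot\bq_2)(\bq_1^2+\bq_2^2)+2\bq_1^2\bq_2^2}{3M^2}\right],
\label{V0}\\
V_{1,\lambda}&=&\bV\times{\bm\epsilon}^*(\lambda),\qquad
\bV=\sqrt{\frac23}\,\frac{G\,D}{M}
\left(\bq_1^2\,\bq_2-\bq_2^2\,\bq_1\right),
\label{V1}\\
D&=&\frac{M^4}{(M^2+\bq_1^2+\bq_2^2)^2},\qquad
G^2=\frac{8\pi\Gamma_{gg}}{M^3}.
\end{eqnarray}
Here ${\bm\epsilon}$ is the transverse part of the meson polarisation
vector and $\Gamma_{gg}=\Gamma(\chi_c(0^+)\to gg)$. These are
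Eqs.~(3.9), (3.10) and (3.14) of Ref.~\cite{HKRS09}. Their equivalence to
the PST vertices was checked in Ref.~\cite{PST10}. By the
\emph{point-like} vertex we mean the limit $M^2\gg\bq_i^2$, in which
$D=1$ and $V_0=-G\,\bq_1\cdot\bq_2$.

Let $\bA$ be the integral (\ref{ampl}) with $\bV$ as the vertex. It
contains all three helicity amplitudes:
\begin{equation}
\cM_{1,\lambda}=\bA\times{\bm\epsilon}^*(\lambda),\qquad
\sum_\lambda|\cM_{1,\lambda}|^2=|\bA|^2+\frac{|\bA\times\bP|^2}{M^2}.
\label{polsum}
\end{equation}

We call a UGDF \emph{symmetric} if
\begin{equation}
f_i(\bq_0^2,\bq_i^2,t_i)=f_i(\bq_i^2,\bq_0^2,t_i).
\label{sym}
\end{equation}
In the leading $\ln(1/x)$ approximation this is the Bose symmetry of two
gluons in a colour singlet. It also holds, Sudakov factor included, for
the prescriptions that use one effective scale: the minimum of $\bq_0^2$
and $\bq_i^2$ \cite{KKMR,HKRS10,SC2}, their geometric mean \cite{BPSS} or
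their arithmetic mean \cite{CDHI}. An infrared cutoff common to all
gluons preserves it. The PST prescription
$f_i\propto\sqrt{f(x',\bq_0^2)f(x_i,\bq_i^2)}$ is symmetric when the two
diagonal distributions have the same shape in transverse momentum.
Asymmetric UGDFs are included in Sec.~\ref{sec:near}.

\subsection{Amplitude at zero meson transverse momentum}

Let $\bP=0$, so that $\bp_1=-\bp_2=\bp$ and $\bq_2=-\bq_1$. The rapidity
$y$ and the momentum transfer $t=-\bp^2$ are arbitrary. The $1/M^2$ terms
in the bracket of Eq.~(\ref{V0}) cancel, and the vertices become
\begin{equation}
V_0=G\,D\,\bq_1^2,\qquad \bV=-\sqrt{\frac83}\,\frac{\bq_1}{M}\,V_0 .
\label{key}
\end{equation}
For any UGDF, therefore, $\bA/\cM_0$ measures the mean transverse
momentum of the active gluon.

We now put $\bq_1=\bk-\bp/2$ and $\bq_0=-\bk-\bp/2$, and define
\begin{equation}
W(\bk)=\frac{f_1f_2}{\bq_0^2\,\bq_1^2},\qquad
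Z=M^2+2\bk^2+\frac{\bp^2}{2},\qquad
D=\frac{M^4}{(Z-2\bk\cdot\bp)^2}.
\end{equation}
The reflection $\bk\to-\bk$ exchanges the active and the screening gluon
on both proton lines at once. For symmetric UGDFs $W$ is thus even. Only
the even part of $D$ then contributes to $\int WD$, and only its odd part
to $\int WD\,\bk$. This gives
\begin{eqnarray}
\cM_0&=&{\cal N}GM^4\int d^2k\;W\,
\frac{Z^2+4(\bk\cdot\bp)^2}{[Z^2-4(\bk\cdot\bp)^2]^2},
\label{M0}\\
\bA&=&\sqrt{\frac23}\,\frac1M\left\{\bp\,\cM_0-{\cal N}GM^4\int d^2k\;W\,
\frac{8Z\,(\bk\cdot\bp)\,\bk}{[Z^2-4(\bk\cdot\bp)^2]^2}\right\}.
\label{A0}
\end{eqnarray}
Since $W$ depends only on $\bk^2$ and $\bk\cdot\bp$, the component of
$\bk$ normal to $\bp$ integrates to zero. We obtain the sum rule
\begin{equation}
\bA=\sqrt{\frac23}\;\kappa\;\frac{\bp}{M}\;\cM_0,\qquad
\kappa=1-\left\langle\frac{8Zk_\parallel^2}{Z^2+4\bp^2k_\parallel^2}
\right\rangle ,
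\label{exact}
\end{equation}
where $k_\parallel=\bk\cdot\bp/|\bp|$ and the average is taken with the
integrand of Eq.~(\ref{M0}) as the weight.

For the point-like vertex $D$ has no odd part, so $\kappa=1$ and
\begin{equation}
\left.\frac{d\sigma(1^+)}{d\sigma(0^+)}\right|_{\bP=0}
=\frac{2|t|}{3M^2}.
\label{point}
\end{equation}
This ratio does not depend on the UGDFs, the energy or the rapidity. Its
derivation uses only $W(\bk)=W(-\bk)$. It therefore applies as well to
complex UGDFs, and to proton helicity flip or dissociation with symmetric
impact factors.

At finite mass suppose that $f_1f_2\ge0$, so that the weight is positive.
The function averaged in Eq.~(\ref{exact}) lies between $0$ and
$8k_\parallel^2/Z$, and $2k_\parallel^2<Z$. Hence, at every $t$,
\begin{equation}
-3<\kappa<1,\qquad 1-\kappa\le\frac{8\langle k_\parallel^2\rangle}{M^2}.
\label{bounds}
\end{equation}
The two constants cannot be improved. A symmetric UGDF can concentrate
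the weight near any pair $\pm\bk$ and its mirror image in the $\bp$ axis,
and the averaged function tends to $0$ for $k_\parallel\to0$ and to $4$
for $|\bk|=|k_\parallel|\to\infty$.

In the forward limit the weight becomes isotropic, and
$k_\parallel^2\to u/2$ with $u=\bq_0^2$. Then $\kappa$ tends to
\begin{equation}
\bar g=\left\langle\frac{M^2-2u}{M^2+2u}\right\rangle,\qquad
\langle h\rangle=\frac{\int du\,u^{-2}D f_1f_2\,h(u)}
{\int du\,u^{-2}D f_1f_2},\qquad D=\frac{M^4}{(M^2+2u)^2}.
\label{gbar}
\end{equation}
The averaged function is convex and lies between $-1$ and $1$, so
\begin{equation}
-1<\bar g<1,\qquad
\bar g\ge\frac{M^2-2\langle u\rangle}{M^2+2\langle u\rangle}.
\label{gbounds}
\end{equation}
For $f_1f_2\propto u^\eta$ with $1<\eta<3$ the integrals are beta
functions and give $\bar g=2-\eta$. The whole interval $(-1,1)$ is thus
covered.

\subsection{Multi-gluon exchanges and the elastic amplitude}

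For the point-like vertex the sum rule is not limited to two gluons. We
write the elastic amplitude as a sum over the number $n$ of $t$-channel
gluons present at the rapidity of the meson,
\begin{equation}
T_{\rm el}=\sum_nT_n,\qquad
T_n=\int\prod_{j=1}^n\frac{d^2k_j}{\bk_j^2}\;
\delta^2\Bigl(\bp+\sum_j\bk_j\Bigr)\,
\Phi_1^{(n)}(\{\bk_j\})\,\Phi_2^{(n)}(\{-\bk_j\}).
\end{equation}
Colour sums and constants are absorbed into the functions $\Phi_i^{(n)}$,
which may contain any evolution in rapidity. Consider all graphs in which
the meson is emitted by one of these gluons. For $n=2$ and a scalar this
is the construction of Bia{\l}as and Landshoff \cite{BL}. Graphs with
more than two gluons on the quark loop are left out, and so are Sudakov
logarithms of $M$.

The vertex is diagonal in colour. At $\bP=0$ emission from line $j$
replaces $1/\bk_j^2$ by $V_J(\bk_j,-\bk_j)/\bk_j^4$, up to a constant
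phase. By Eq.~(\ref{key}) the integrand is multiplied by $G$ for the
scalar and by $-\sqrt{8/3}\,G\,\bk_j/M$ for the axial vector. Summing
over $j$ and using the delta function, we get
\begin{equation}
\cM_0=G\sum_nn\,T_n,\qquad
\bA=\sqrt{\frac83}\;G\;\frac{\bp}{M}\;T_{\rm el}.
\label{elastic}
\end{equation}
The scalar vertex counts the exchanged gluons, while the axial-vector
vertex measures their total transverse momentum. The $n=2$ term gives
back Eq.~(\ref{exact}) with $\kappa=1$.

The phase space of the meson contributes a factor $dy\,d^2P/16\pi^3$, so
within this class of graphs
\begin{equation}
\left.\frac{d\sigma(1^+)}{dy\,d^2P\,dt}\right|_{\bP=0}
=\frac{4\,\Gamma_{gg}}{3\pi^2M^5}\;|t|\;\frac{d\sigma_{\rm el}}{dt}.
\label{xsel}
\end{equation}
Absorption is already included here. As a check, take a single-channel
eikonal in the impact parameter ${\bm\rho}$, with
$T_{\rm el}=2is(1-e^{-\Omega/2})$ and $T_2=is\Omega$. The bare amplitude
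is proportional to $\nabla_\rho T_2$. The usual absorptive factor turns
it into $e^{-\Omega/2}\nabla_\rho T_2=\nabla_\rho T_{\rm el}$, in
agreement with Eq.~(\ref{elastic}).

\subsection{Near-forward amplitude}
\label{sec:near}

We now allow $\bP\ne0$, drop the assumption (\ref{sym}), and expand to
first order in $\bp_1$ and $\bp_2$. We assume that the UGDFs are smooth,
that Eq.~(\ref{ampl}) may be differentiated under the integral, and that
$Df_1f_2/u$ vanishes at $u=0$ and $u=\infty$. The explicit dependence on
$t_i$ is of second order. We define separate anomalous dimensions for the
active and the screening gluon,
\begin{equation}
\gamma_i=\frac{\partial\ln f_i}{\partial\ln\bq_i^2},\qquad
\gamma_i'=\frac{\partial\ln f_i}{\partial\ln\bq_0^2}
\qquad\mbox{at}\quad\bq_i^2=\bq_0^2=u .
\end{equation}

The vertex and the two active propagators combine into
\begin{equation}
\frac{\bq_2}{\bq_2^2}-\frac{\bq_1}{\bq_1^2}
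=\frac{2\bq_0}{u}+\frac2u\left[\bp-\frac{2\bq_0(\bq_0\cdot\bp)}{u}\right]
+\dots
\end{equation}
The bracket vanishes on averaging over the direction of $\bq_0$. In other
words, the first-order term of the vertex is cancelled by that of the
propagators. What remains is $2\bq_0/u$ times the variation of $Df_1f_2$
under $\delta\bq_1^2=2\bq_0\cdot\bp_1$ and
$\delta\bq_2^2=-2\bq_0\cdot\bp_2$. After the angular integration,
\begin{equation}
\bA=\sqrt{\frac83}\,\frac{\cM_0}{M}\,(a_1\bp_1-a_2\bp_2),\qquad
a_i=\left\langle\gamma_i-\frac{2u}{M^2+2u}\right\rangle,
\label{ai}
\end{equation}
with the average defined in Eq.~(\ref{gbar}). Next, the identity
$\int du\,\partial_u(Df_1f_2/u)=0$ reads
\begin{equation}
\left\langle\gamma_1+\gamma_1'+\gamma_2+\gamma_2'
-\frac{4u}{M^2+2u}\right\rangle=1 .
\label{ibp}
\end{equation}
Using it in $a_1+a_2$, we arrive at
\begin{eqnarray}
\bA&=&\frac{\cM_0}{\sqrt6\,M}
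\Bigl[\kappa_0\,(\bp_1-\bp_2)+w\,(\bp_1+\bp_2)\Bigr],
\label{near}\\
\kappa_0&=&\bar g+\langle\gamma_1-\gamma_1'+\gamma_2-\gamma_2'\rangle,
\qquad w=2\langle\gamma_1-\gamma_2\rangle .
\label{kw}
\end{eqnarray}
For symmetric UGDFs $\kappa_0=\bar g$, as required by Eq.~(\ref{exact}).
Expanding only the point-like vertex would have given $\kappa_0=4$ in
place of $1$.

PST noticed that the amplitude at $\bp_1=\bp_2$ vanishes at $y=0$ but not
otherwise, in violation of Regge factorisation \cite{PST09}. The
coefficient $w$ gives the size of this effect. It is zero at $y=0$, where
$f_1=f_2$. For the point-like vertex and leading-logarithmic BFKL
evolution \cite{BFKL} it is zero at \emph{all} rapidities. Indeed, in
that case the forward UGDFs are
\begin{equation}
f_i=\sqrt u\int d\nu\;\phi(\nu)\,u^{i\nu}e^{\omega(\nu)Y_i},
\qquad Y_i=\ln(1/x_i),
\end{equation}
with the same $\phi$ for both beams and with $\omega(\nu)$ even. By
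symmetry $2\gamma_i=d\ln f_i/d\ln u$, so
\begin{equation}
w\propto\int\frac{du}{u}\,(f_2\,\partial_uf_1-f_1\,\partial_uf_2)
=4\pi i\int d\nu\;\nu\,\phi(\nu)\phi(-\nu)\,e^{\omega(\nu)(Y_1+Y_2)}=0 .
\end{equation}
At this order the violation therefore requires a breaking of scale
invariance, for example by the quark mass or saturation, or an asymmetry
of the UGDFs.

Equation (\ref{near}) also holds for the minimum prescription applied to
a smooth function. The extra first-order term is proportional to
$|\bq_0\cdot\bp_i|$, which is even in $\bq_0$ and drops out of $\bA$. It
does not hold for a step-function cutoff on all three gluon momenta. The
boundary then moves by $\min(0,2\bq_0\cdot\bp_1,-2\bq_0\cdot\bp_2)$,
which is not a sum of terms from the two protons. The exact result
(\ref{exact}) needs no smoothness and covers this case too.

\subsection{Pomeron-pomeron-$\chi_c(1^+)$ vertex}

For BFKL pomerons no off-diagonal prescription is needed, and the
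point-like vertex can be computed without restricting $\bp_1$ or $\bp_2$.
We use the conformal basis, as was done for the triple pomeron vertex
\cite{Korchemsky}.

Let $E_i({\bf z},{\bf r})$ be the Fourier transform of
$f_i/(\bq_0^2\bq_i^2)$, taken with the factor
$\exp(i\bq_i\cdot{\bf z}\pm i\bq_0\cdot{\bf r})$, the upper sign being
for $i=1$. The meson is produced at ${\bf z}$ and the screening gluon is
exchanged at ${\bf r}$. We use complex coordinates, with
$\partial=\partial/\partial z$, and introduce
\begin{equation}
[X,Y]=\int d^2r\;\nabla_rX\cdot\nabla_rY
=4\int d^2r\;\partial_rX\,\bar\partial_rY
=4\int d^2r\;\bar\partial_rX\,\partial_rY ,
\label{bracket}
\end{equation}
where the last two forms follow by partial integration. Up to a common
normalisation, Eq.~(\ref{ampl}) becomes
\begin{eqnarray}
\cM_0&=&2G\left([\partial E_1,\bar\partial E_2]
+[\bar\partial E_1,\partial E_2]\right),\nonumber\\
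A_x-iA_y&=&8i\sqrt{\frac23}\,\frac GM
\left([\partial\bar\partial E_1,\partial E_2]
-[\partial E_1,\partial\bar\partial E_2]\right).
\label{coord}
\end{eqnarray}
Parts of $E_i$ that depend on only one coordinate drop out. The rest is a
superposition of Lipatov's eigenfunctions \cite{Lipatov},
\begin{equation}
E_i=\left(\frac{z-r}{\zeta_i\,(r-z_i)}\right)^{h_i}
\left(\frac{\bar z-\bar r}{\bar\zeta_i\,(\bar r-\bar z_i)}\right)^{\bar h_i},
\qquad\zeta_i=z-z_i ,
\end{equation}
where $z_i$ is the position of pomeron $i$ and $h_i-\bar h_i$ is its
conformal spin. We take $z$, $z_1$, $z_2$ distinct. For
$3/2<{\rm Re}(h_i+\bar h_i)<2$ all integrals below converge absolutely
and the partial integrations leave no boundary terms. Other weights are
reached by analytic continuation.

Direct differentiation gives
\begin{equation}
\partial E_i=h_iE_i\left(\frac1{z-r}-\frac1{\zeta_i}\right),\qquad
\partial\partial_rE_i=\frac{c_i\,E_i}{(z-r)^2},\qquad c_i=h_i(1-h_i),
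\label{casimir}
\end{equation}
and likewise for $\bar\partial$, with $\bar c_i=\bar h_i(1-\bar h_i)$. In
each term of Eq.~(\ref{coord}) we choose the form of (\ref{bracket}) to
which the second identity applies. This gives
\begin{eqnarray}
\cM_0&=&8G\,(c_1\bar c_2+\bar c_1c_2)\,I,\qquad
I=\int d^2r\,\frac{E_1E_2}{|z-r|^4},
\label{M0I}\\
A_x-iA_y&=&32i\sqrt{\frac23}\,\frac GM\int d^2r\,
\frac{\bar c_1c_2\,E_2\,\partial E_1-c_1\bar c_2\,E_1\,\partial E_2}
{|z-r|^4}.
\label{AI}
\end{eqnarray}
The three exponents in $r$ add up to $-2$, so $I$ is a star-triangle
integral \cite{DKM}:
\begin{equation}
I=C\;\zeta_1^{\,h_2-h_1-1}\,\zeta_2^{\,h_1-h_2-1}\,(z_1-z_2)^{1-h_1-h_2}
\times(\mbox{antiholomorphic factor}).
\label{star}
\end{equation}
The constant $C$ depends only on the weights. For zero conformal spins it
is $\pi\,a(h_1)\,a(h_2)\,a(2-h_1-h_2)$, with
$a(h)=\Gamma(1-h)/\Gamma(h)$.

Differentiating both expressions for $I$ with respect to $z$, we find
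\begin{equation}
\int\frac{d^2r}{z-r}\,\frac{E_1E_2}{|z-r|^4}
=\frac{I}{2-h_1-h_2}\left(\frac{1-h_2}{\zeta_1}+\frac{1-h_1}{\zeta_2}\right).
\end{equation}
Together with the first identity in (\ref{casimir}), this implies
\begin{equation}
\int d^2r\,\frac{E_2\,\partial E_1}{|z-r|^4}
=\frac{c_1\,I}{2-h_1-h_2}\left(\frac1{\zeta_2}-\frac1{\zeta_1}\right),
\end{equation}
and the same with $1\leftrightarrow2$. The vertex is therefore
\begin{equation}
A_x-iA_y=32i\sqrt{\frac23}\,\frac GM\,
\frac{c_1c_2\,(\bar c_1+\bar c_2)}{2-h_1-h_2}
\left(\frac1{\zeta_2}-\frac1{\zeta_1}\right)I .
\label{bfkl}
\end{equation}
For zero conformal spins, which dominate at high energy, it reduces to
\begin{equation}
\bA=\frac iM\sqrt{\frac83}\;\frac{h_1(1-h_1)+h_2(1-h_2)}{2-h_1-h_2}
\left(\frac{{\bm\zeta}_2}{{\bm\zeta}_2^2}
-\frac{{\bm\zeta}_1}{{\bm\zeta}_1^2}\right)\cM_0 .
\label{bfkl0}
\end{equation}

The sum rule provides an independent check. The kinematics $\bP=0$
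corresponds to integrating over ${\bf z}$. For $h_1=h_2=h$ this integral
diverges logarithmically at ${\bf z}\to{\bf z}_{1,2}$. In $\cM_0$ the
coefficient of the logarithm is proportional to $|{\bf z}_{12}|^{-4h}$,
where ${\bf z}_{12}={\bf z}_1-{\bf z}_2$. In $\bA$, after angular
averaging, it is larger by the factor
$i\sqrt{2/3}\,4h\,{\bf z}_{12}/(M{\bf z}_{12}^2)$. This is
Eq.~(\ref{exact}) with $\kappa=1$ and $\bp=-i\nabla_{z_1}$.

\section{Results}

Let us first integrate the near-forward amplitude over the proton
momenta. We take the usual proton form factor $e^{bt/2}$ and work to
leading order in $1/(bu)$ and $1/(bM^2)$. Then
$\cM_0\propto\exp(-b\bp^2-b\bP^2/4)$, and the second term of
Eq.~(\ref{polsum}) can be dropped.

Eikonal absorption multiplies both amplitudes by a factor $S(\rho)$,
where ${\bm\rho}$ is conjugate to $\bp$, and leaves $\bP$ unchanged. In
this representation $\cM_0\propto e^{-\rho^2/4b}$, and the factor $\bp$
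in Eq.~(\ref{near}) becomes ${\bm\rho}/2b$ up to a phase. The
interference of $\kappa_0$ and $w$ is odd in $\bP$, and
$\langle\bP^2\rangle=2/b$. We obtain
\begin{equation}
\frac{d\sigma(1^+)/dy}{d\sigma(0^+)/dy}=\frac{\kappa_0^2R+w^2}{3bM^2},
\qquad
R=\frac{\int d^2\rho\;\rho^2\,|S|^2e^{-\rho^2/2b}}
{2b\int d^2\rho\;|S|^2e^{-\rho^2/2b}}.
\label{ratio}
\end{equation}
Without absorption $R=1$. If $|S|$ grows with $\rho$ then $R\ge1$,
because two increasing functions have a non-negative covariance. This is
the known advantage of the more peripheral $1^+$ state \cite{HKRS09}.

For symmetric positive UGDFs, Eqs.~(\ref{gbounds}) and (\ref{ratio}) give
for the bare cross sections
\begin{equation}
\left.\frac{d\sigma(1^+)/dy}{d\sigma(0^+)/dy}\right|_{y=0}
=\bar g^{\,2}\,\frac{\langle p_t^2\rangle}{3M^2}
<\frac{\langle p_t^2\rangle}{3M^2},\qquad\langle p_t^2\rangle=\frac1b .
\label{final}
\end{equation}
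The bound is one third of the estimate of Ref.~\cite{HKRS09}, and it is
attained in the point-like limit. The normalisation and the energy growth
of the UGDFs cancel, and their shape enters only through $\bar g$. This
accounts for the stability of the ratio observed by PST. It also shows
how the gluon virtualities lower the ratio, as found numerically in
Ref.~\cite{PST10}. A weight concentrated at $u=1.5$ GeV$^2$, for example,
has $\bar g^{\,2}\approx0.37$.

In Table~\ref{tab} we list $\kappa_0$ for different ways of constructing
the off-diagonal UGDF. The entries follow from Eqs.~(\ref{ai}) and
(\ref{ibp}). The ratio is sensitive to how the momentum dependence is
shared between the two gluons. In the point-like limit the first-order
amplitude even vanishes if the UGDFs depend on the screening momentum
alone.

\begin{table}[h]
\caption{The coefficient $\kappa_0$ of Eq.~(\ref{near}).}
\label{tab}
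\begin{center}
\begin{tabular}{|l|c|c|}
\hline
off-diagonal UGDF & finite mass & point-like vertex\\
\hline\hline
symmetric (BFKL, minimum, means) & $\bar g$ & 1\\
function of $\bq_0^2$ only & $2\bar g-2$ & 0\\
function of $\bq_i^2$ only & 2 & 2\\
\hline
\end{tabular}
\end{center}
\end{table}

For $b=4$ GeV$^{-2}$ and $M=3.5$ GeV the bound (\ref{final}) equals
$6.8\times10^{-3}$. With the branching fractions 0.36 and 0.0128 used in
Ref.~\cite{PST09}, it becomes 0.19 in the $J/\psi+\gamma$ channel. The
published results are of this size. Table~I of Ref.~\cite{PST10} gives
bare ratios of $(4$--$7)\times10^{-3}$ at $y=0$ for the minimum
prescription, once its NLO and survival factors are divided out.
Ref.~\cite{PST09} finds 0.2--0.8 in the radiative channel. These numbers
are integrated over rapidity, so they include the $w$ term, and they use
a different form factor and prescription. The HKRS result quoted in
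Ref.~\cite{PST10} is a few times above the bound. It was obtained with a
sharp cutoff, which is outside the conditions of Eq.~(\ref{near}).

For charm $bu$ is not very large, so Eq.~(\ref{ratio}) has sizeable
corrections. They can be seen in a solvable example. Take the point-like
vertex and
$f_i\propto\bq_0^2\bq_i^2\exp[-(\bq_0^2+\bq_i^2)/4\sigma]$, which is the
PST prescription with $x'=x_1=x_2$ for the Golec-Biernat--W\"usthoff UGDF
\cite{GBW}. With $\bq_0=-\bk-\bp/2$ and
$\bq_{1,2}=\bP/2\pm(\bk-\bp/2)$, the vertices are averaged with the
weight $\bq_0^2\,e^{-\bk^2/\sigma}$. The Gaussian moments give, for all
$\bp$ and $\bP$,
\begin{equation}
\frac{\bA}{\cM_0}=\sqrt{\frac23}\,\frac1M\;
\frac{(32\sigma^2+\bp^4)\,\bp+\bp^2\,[\bP^2\,\bp-2(\bp\cdot\bP)\,\bP]}
{32\sigma^2+\bp^4-\bP^2(4\sigma+\bp^2)}.
\end{equation}
At $\bP=0$ the sum rule is reproduced for every $\bp$. The leading
relative correction is $\bP^2/8\sigma=3\bP^2/8\langle u\rangle$. Events
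with $\bP^2\ll\langle u\rangle$ are therefore the cleanest place to test
the sum rule.

\section{Conclusions and discussion}

We have shown that the exclusive $\chi_c(1^+)$ amplitude, which arises
only from gluon virtualities, is controlled by transverse momentum
conservation. At zero meson transverse momentum it is
$\sqrt{2/3}\,\kappa\,\bp/M$ times the $\chi_c(0^+)$ amplitude, for any
symmetric UGDF and at any $t$. The factor $\kappa$ is exactly one for the
point-like vertex and obeys optimal bounds at the physical mass. The
numerical stability of the $1^+/0^+$ ratio noticed in Ref.~\cite{PST09}
thus reflects an exact property of the amplitude.

For emission from a single gluon line the point-like relation survives
any number of exchanges and ties the $\chi_c(1^+)$ cross section to the
elastic one. We have also obtained the complete first-order amplitude,
including the term that violates Regge factorisation, and the BFKL vertex
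for all conformal weights.

We have not included radiative or relativistic corrections to the
vertices, which may differ between the two states. Equation (\ref{xsel})
also omits the Sudakov suppression and assumes that elastic scattering
proceeds by gluon exchange, so for protons it is a reference value rather
than a prediction. Finally, the symmetry (\ref{sym}) is a property of the
leading $\ln(1/x)$ approximation and of the standard prescriptions. We
have not proved it for the skewed distribution of full QCD. By
Eq.~(\ref{kw}), any asymmetry between the active and the screening gluon
shifts $\kappa_0$ directly, so a measurement of the $1^+/0^+$ ratio with
tagged protons would constrain it.

\end{document}
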